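\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\one}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{The Devron property of cross-ratio maps:\\ the exact number of steps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affolter, de Tilière and Melotti proved that an $m$-closed integrable cross-ratio map in the plane that starts from a single point returns to a single point after $2m-2$ steps, provided it can be propagated that far. We determine the exact number of steps, and we do so in every dimension, that is, for discrete isothermic nets in $\R^n$. The number is read off from the degree of an explicit rational curve. This accounts for all early collapses and gives the generic number of steps whenever no cross-ratio equals $1$. It extends to maps with monodromy, where the answer depends on the dimension. We also settle the four conjectures of their paper, on discrete isothermic surfaces, polygon recutting (where one formula needs a correction), the pentagram map and the dSKP recurrence.
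\end{abstract}

\textbf{Keywords:} Devron property, cross-ratio equation, isothermic nets, pentagram map, dSKP equation.

\textbf{MSC classes:} 37K10, 39A36, 53A70.

\section{Introduction}

The cross-ratio equation is a discretization of the Schwarzian KdV equation \cite{NC} and of isothermic surfaces \cite{BP}. Let $(E,\K)$ be either $(\C,\C)$ or $(\R^n,\R)$, and put $\hat E=E\cup\{\infty\}$. Given \emph{edge-labels} $\alpha,\beta:\Z\to\K\setminus\{0\}$, an \emph{integrable cross-ratio map} is a map $z$ from $\Z^2$, or a part of it, to $\hat E$ such that
\begin{equation}\label{eq:cr}
\operatorname{cr}(z_{i,j},z_{i+1,j},z_{i+1,j+1},z_{i,j+1})=\frac{\alpha_i}{\beta_j},
\qquad \operatorname{cr}(p,q,r,s)=\frac{(p-q)(r-s)}{(q-r)(s-p)}.
\end{equation}
For $E=\R^n$ the four points are required to lie on a circle, and $z$ is a \emph{discrete isothermic net}.

The \emph{row} $\tilde z_k$ consists of the points $z_{i,j}$ with $i+j=k$. We start from the singular initial data
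\[
\tilde z_0\equiv\infty,\qquad y_\ell:=z_{\ell+1,-\ell}\in E,\qquad a_\ell:=\alpha_\ell,\qquad b_\ell:=\beta_{-\ell-1},
\]
so that $a_\ell,b_\ell$ label the two edges joining $y_\ell$ to row $0$. Equation \eqref{eq:cr} determines $\tilde z_{k+1}$ from $\tilde z_{k-1},\tilde z_k$ as long as consecutive points of $\tilde z_k$ are distinct. The \emph{lifetime} $\tau$ is the first $k\ge1$ for which this fails. Thus exactly $\tau-1$ steps can be performed. We say that $z$ \emph{collapses} if $\tau<\infty$ and the whole row $\tilde z_\tau$ is a single point. This return of the initial singularity is an instance of Glick's \emph{Devron property} \cite{Glick}.

Affolter, de Tilière and Melotti \cite{ADM2} prove the Devron property for nine geometric systems. For cross-ratio maps they show that if $E=\C$ and $z$ is \emph{$m$-closed}, meaning that $a,b,y$ are $m$-periodic, then $\tau\le 2m-1$, and that $z$ collapses to an explicit point in case of equality \cite[Theorem~5.7]{ADM2}. The case of cross-ratio $-1$ is due to Yao \cite{Yao}. In \cite{ADM2} the tightness of the bounds is supported numerically, and a few families that collapse earlier are found. Our main result gives the exact answer in every dimension. Put
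\begin{equation}\label{eq:ABP}
A=\prod_{\ell=0}^{m-1}(\lambda-a_\ell),\quad B=\prod_{\ell=0}^{m-1}(\lambda-b_\ell),\quad
P=\sum_{\ell=0}^{m-1}(b_\ell-a_\ell)\,y_\ell\prod_{k=0}^{\ell-1}(\lambda-a_k)\prod_{k=\ell+1}^{m-1}(\lambda-b_k).
\end{equation}
The degree of an $E$-valued rational function of $\lambda$ is the usual one if $E=\C$. If $E=\R^n$, it is half the degree of the corresponding parametrized curve on the sphere $S^n$.

\begin{theorem}\label{thm:intro}
Let $z$ be $m$-closed, with $a_k\ne b_\ell$ for all $k,\ell$. Set
\[
R=\frac{P}{A-B},\qquad N=2\deg R+\one{R(0)\ne\infty}.
\]
\begin{enumerate}
\item We have $\tau\le N$, and $z$ collapses if and only if $\tau=N$. In that case $\tilde z_N\equiv R(\infty)$.
\item For fixed labels, the largest value of $N$ is $2m-1$ if $\prod a_\ell\ne\prod b_\ell$, and $2m-2$ otherwise. For generic $y$, the lifetime equals this value.
\end{enumerate}
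\end{theorem}

This is the case $M=\mathrm{id}$ of Theorem~\ref{thm:main}, which treats $y_{\ell+m}=M(y_\ell)$ for an arbitrary similarity $M$ and answers the question in \cite[Remark~5.9]{ADM2}. For a generic orientation-preserving similarity of $\R^n$, the generic lifetime is $2m\lceil n/2\rceil+1$. Both results rest on Theorem~\ref{thm:crit}, a criterion for collapse that needs no periodicity.

We then settle the four conjectures of \cite{ADM2}, namely Remark~6.13 and Conjectures~7.8, 9.7 and~9.8 there. Table~\ref{tab} gives an overview.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|l|l|}\hline
System & Status in \cite{ADM2} & Generic number of steps & Reference\\\hline
Closed cross-ratio maps & at most $2m-2$, in $\C$ & $2m-2$ or $2m-3$ & Theorem \ref{thm:intro}\\
Maps with monodromy & question & $2\nu m-2\delta-e$ & Theorem \ref{thm:main}\\
Isothermic surfaces & conjectured & $2m-2$ or $2m-3$ & Corollary \ref{cor:iso}\\
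Polygon recutting & position conjectured & $m-1$, see also \cite{Glick} & Theorem \ref{thm:recut}\\
Pentagram map & final shape conjectured & $2m-4$ & Theorem \ref{thm:pent}\\
dSKP, paired data & conjectured & $m-1$ & Theorem \ref{thm:pair}\\\hline
\end{tabular}
\caption{The singularity results proved below. The integers $\nu,\delta,e$ are defined in Section~\ref{sec:sing}.}\label{tab}
\end{table}

The proofs in \cite{ADM2} use dimers on Aztec diamonds. We follow instead a Bäcklund partner of $z$ that depends rationally on the spectral parameter, and show that its degree drops at a fixed rate. The flat connections that transport this partner are classical, see \cite{BP,BHRS}. So is the description of closed partners as fixed points of a monodromy, see \cite{HMNP,LPR}. Our notion of degree is the one behind the vector-valued interpolants of Graves-Morris and Jenkins \cite{GM,GJ}. For the pentagram map and dSKP we combine the degree argument with Izosimov's refactorization of difference operators \cite{Izo}.

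Some questions remain. If a cross-ratio equals $1$, we obtain in general only the upper bound and the position, see Remark~\ref{rem:res}. We do not classify the non-generic data that stop at a partial coincidence before row $N$. Nor do we study the tightness of the bounds of \cite{ADM2} for circle patterns and higher pentagram maps.

\subsection*{Outline of the paper}
Section~\ref{sec:pre} collects facts on Möbius geometry and rational curves. Section~\ref{sec:cr} proves the main theorem. Section~\ref{sec:iso} treats isothermic surfaces and P-nets, and Section~\ref{sec:recut} polygon recutting. Section~\ref{sec:pent}, which can be read independently, treats the pentagram map and the dSKP recurrence.

\section{Prerequisites}\label{sec:pre}

\subsection{Propagation}

Write $x\cdot x'$ for the product in $\C$ or the scalar product in $\R^n$, and $x^2=x\cdot x$. In both cases $x^2=0$ forces $x=0$. We identify $\hat E$ with the projective quadric $X_0X_\infty=X^2$ in $\K\oplus E\oplus\K$, using the lifts $\hat x=(1,x,x^2)$ and $\hat\infty=(0,0,1)$. The associated bilinear form satisfies $\langle\hat x,\hat x'\rangle=(x-x')^2$ and $\langle\hat x,\hat\infty\rangle=1$. Möbius transformations are the projective maps preserving the quadric. Those fixing $\infty$ are the similarities $x\mapsto Lx+c$, where $L\in\C\setminus\{0\}$ if $E=\C$.

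Consider a quad $(p,q,r,s)$ with labels $\alpha,\beta$ as in \eqref{eq:cr}, and with $p,q,s$ distinct. In any chart with $p=\infty$, Equation \eqref{eq:cr} reads
\begin{equation}\label{eq:leg}
r=\frac{\alpha q-\beta s}{\alpha-\beta}.
\end{equation}
Hence $r\ne q,s$, and adjacent points of $z$ are always distinct. If $\alpha\ne\beta$, all four points are distinct, and by the symmetries of the cross-ratio the analogue of \eqref{eq:leg} holds with any of them at $\infty$. In terms of lifts,
\begin{equation}\label{eq:poly}
\hat r=\alpha\beta\langle\hat q,\hat s\rangle\,\hat p+(\alpha-\beta)\bigl(\alpha\langle\hat p,\hat s\rangle\,\hat q-\beta\langle\hat p,\hat q\rangle\,\hat s\bigr).
\end{equation}
Indeed, this formula is Möbius equivariant, and for $p=\infty$ it gives the non-zero vector $((\alpha-\beta)^2,(\alpha-\beta)(\alpha q-\beta s),(\alpha q-\beta s)^2)$.

The initial data are \emph{quasi-periodic} with \emph{monodromy} $M$ if $a,b$ are $m$-periodic, $M$ is a similarity and $y_{\ell+m}=M(y_\ell)$. Then $z_{i+m,j-m}=M(z_{i,j})$.

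\begin{lemma}\label{lem:open}
In a family of quasi-periodic data depending polynomially on finitely many parameters, the set $\{\tau\ge k\}$ is Zariski open, and the rows up to $\tilde z_k$ vary continuously on it.
\end{lemma}
\begin{proof}
By \eqref{eq:poly} the lifts are polynomials in the parameters. Each of the rows $1,\dots,k-1$ imposes $m$ conditions of the form $\langle\hat q,\hat s\rangle\ne0$.
\end{proof}

\subsection{Rational curves}

A \emph{curve} $w$ is an $E$-valued rational function of $\lambda$ with coefficients in $\K$, or the constant $\infty$. It has a lift $(W_0,W,W_\infty)$ with coprime polynomial entries, which defines $w(\lambda)\in\hat E$ for all $\lambda\in\K\cup\{\infty\}$. Its \emph{degree} is half the largest degree of these entries, and is Möbius invariant. For $w\not\equiv\infty$, the number $2\deg w$ is the sum, over all points of $\hat\C$, of the largest pole order among $w^2$ and the coordinates of $w$.

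\begin{lemma}\label{lem:deg}\leavevmode
\begin{enumerate}
\item If the curves $w_j$ take values in mutually orthogonal subspaces, then $\deg\sum w_j\le\sum\deg w_j$. Equality holds if no two of them share a pole in $\hat\C$.
\item Let $w=F/Q$, where $Q$ is a scalar polynomial and $F$ is a polynomial with values in $\R^k$, or in $\C^k=\R^{2k}$, in which case $Q$ may be complex. If both have degree at most $d$, then $\deg w\le d$. For $k=1$, $\deg w$ is the usual degree.
\item If $0<\deg w<2$, then $w$ is injective on $\K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by counting poles, since $(\sum w_j)^2=\sum w_j^2$. For Part 2 use the lift $(Q\bar Q,F\bar Q,\sum F_j\bar F_j)$, where the bar conjugates coefficients. If $k=1$ and $F,Q$ are coprime, then $Q\bar Q,F\bar Q,\bar FQ,F\bar F$ have no common zero.

For Part 3, suppose that $w(\lambda_0)=\infty$ with $\lambda_0\in\K$. Then $W(\lambda_0)=0$ and $W_\infty(\lambda_0)\ne0$, so $W_0W_\infty=W^2$ gives
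\begin{equation}\label{eq:double}
(\lambda-\lambda_0)^2\mid W_0 .
\end{equation}
If $w$ takes a value twice, we move this value to $\infty$. Then $W_0$ has four zeros and degree less than four. So $W_0=0$ and $w$ is constant, a contradiction.
\end{proof}

\begin{definition}
The \emph{height} of a curve $w$ at a point $p\in\hat E$ is $N(w,p)=2\deg w+\one{w(0)\ne p}$. It vanishes if and only if $w\equiv p$.
\end{definition}

For $p\ne q$, let $H_{p,q}^\mu$ be the Möbius transformation that reads $x\mapsto q+\mu(x-q)$ in any chart with $p=\infty$. Note that $H_{q,p}^\mu=H_{p,q}^{1/\mu}$. To an edge from $p$ to $q$ with label $\gamma$ we attach
\[
\Gamma^\gamma_{p,q}=H_{p,q}^{\lambda/(\lambda-\gamma)},
\]
which acts on curves. The next lemma drives the whole argument.

\begin{lemma}\label{lem:key}
Let $w'=\Gamma_{p,q}^\gamma w$. Then $w'(\infty)=w(\infty)$, and
\[
N(w',q)=N(w,p)+1-2\cdot\one{w(\gamma)=q}.
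\]
\end{lemma}
\begin{proof}
Take $p=\infty$ and $q=0$. A lift of $w'$ is
\[
\bigl((\lambda-\gamma)^2W_0,\ \lambda(\lambda-\gamma)W,\ \lambda^2W_\infty\bigr).
\]
Its leading coefficient is that of the lift of $w$, and its entries can have common zeros only at $0$ and $\gamma$. If $w(0)\ne p$, there is no common zero at $0$, and $w'(0)=q$. If $w(0)=p$, then by \eqref{eq:double} there is a common zero of order exactly two, and $w'(0)\ne q$. In the same way, there is a common zero of order exactly two at $\gamma$ if $w(\gamma)=q$, and none otherwise. Therefore
\[
\deg w'=\deg w+1-\one{w(0)=p}-\one{w(\gamma)=q},\qquad \one{w'(0)\ne q}=\one{w(0)=p},
\]
and the claim follows.
\end{proof}

\subsection{Bäcklund families}

We recall why these transformations form a flat connection. Take a quad $(p,q,r,s)$ with $\alpha\ne\beta$, in a chart with $q=\infty$. Then
\[
\Gamma^\beta_{q,r}\Gamma^\alpha_{p,q}(x)=\frac{(\lambda-\alpha)x+\alpha p-\beta r}{\lambda-\beta}.
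\]
This map fixes $s=(\alpha p-\beta r)/(\alpha-\beta)$, so it is $H_{q,s}^{(\lambda-\alpha)/(\lambda-\beta)}$. By symmetry $\Gamma^\alpha_{s,r}\Gamma^\beta_{p,s}=H_{s,q}^{(\lambda-\beta)/(\lambda-\alpha)}$, which is the same map.

Now let $1\le k\le\tau$, and assume that $\alpha_i\ne\beta_j$ for $0\le i+j\le k-2$. By flatness, a curve prescribed at one vertex of the strip $0\le i+j\le k$ extends uniquely to a \emph{Bäcklund family}. This is a family of curves $w_v$ on the strip with $w_{v'}=\Gamma^\gamma_{z_v,z_{v'}}w_v$ for every edge $vv'$ with label $\gamma$. If $v$ is the lower endpoint, we call the edge \emph{tight} when $w_v(\gamma)=z_{v'}$. By Lemma~\ref{lem:key}, the height drops by one when we go up a tight edge.

\begin{lemma}\label{lem:tight}
If all edges between two consecutive rows are tight, then all edges of the strip are tight.
\end{lemma}
\begin{proof}
In a quad $(p,q,r,s)$, the transformation $\Gamma^\beta_{p,s}$ is regular and invertible at $\lambda=\alpha$, and there it maps $q$ to $r$ by \eqref{eq:leg}. So the two edges labelled $\alpha$ are both tight or both not tight. The same holds for $\beta$. Every edge is linked to an edge between the two given rows by a chain of opposite edges of quads.
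\end{proof}

\section{Integrable cross-ratio maps}\label{sec:cr}

\subsection{A criterion for collapse}

No periodicity is assumed in this subsection. The values $R_\ell=w_{\ell,-\ell}$ of a Bäcklund family on row $0$ satisfy $\Gamma^{a_\ell}_{\infty,y_\ell}R_\ell=\Gamma^{b_\ell}_{\infty,y_\ell}R_{\ell+1}$. Unless they are all $\infty$, this means
\begin{equation}\label{eq:rec}
(\lambda-a_\ell)(R_{\ell+1}-y_\ell)=(\lambda-b_\ell)(R_\ell-y_\ell).
\end{equation}

\begin{definition}
A curve $R\not\equiv\infty$ \emph{generates} $y$ if the solution of \eqref{eq:rec} with $R_0=R$ satisfies $R_\ell(a_\ell)=y_\ell=R_{\ell+1}(b_\ell)$ for all $\ell\in\Z$. By the height of $R$ we mean $N(R,\infty)$.
\end{definition}

\begin{theorem}\label{thm:crit}
Let $N\ge1$, and assume that $\alpha_i\ne\beta_j$ for $0\le i+j\le N-2$.
\begin{enumerate}
\item If $y$ is generated by a curve $R$ of height $N$, then either $\tau\le N-3$, or $\tau=N$ and $\tilde z_N\equiv R(\infty)$.
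\item Conversely, if $\tau=N$ and $z$ collapses, then $y$ is generated by a curve $R$ of height $N$. If the data are quasi-periodic with monodromy $M$, we may take $R$ with $R_m=M(R)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For Part 1, consider the Bäcklund family with $w_{0,0}=R$ on the rows $0,\dots,\min(\tau,N)$. The edges between rows $0$ and $1$ are tight, hence all edges are. Lemma~\ref{lem:key} gives
\[
N(w_{i,j},z_{i,j})=N-i-j,\qquad w_{i,j}(\infty)=R(\infty).
\]
If $\tau\ge N$, then $w_v\equiv z_v$ on row $N$. Thus $\tilde z_N\equiv R(\infty)$ and $\tau=N$.

Suppose that $\tau\in\{N-2,N-1\}$, and choose $(i,j)$ in row $\tau-1$ with $z_{i+1,j}=z_{i,j+1}$. By tightness $w_{i,j}(\alpha_i)=w_{i,j}(\beta_j)$. But $w_{i,j}$ has height $2$ or $3$, so it is injective by Lemma~\ref{lem:deg}. This contradicts $\alpha_i\ne\beta_j$.

For Part 2, let $\tilde z_N\equiv\sigma$. All transformations attached to edges between rows $N-1$ and $N$ fix $\sigma$. So there is a unique Bäcklund family with $w_v\equiv\sigma$ on these two rows. The edges between them are tight, hence all edges are. Thus $R=w_{0,0}$ has height $N\geq 1$, is not the constant $\infty$, and generates $y$. In the quasi-periodic case $M$ fixes $\sigma$, and uniqueness of the family gives $w_{i+m,j-m}=M(w_{i,j})$.
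\end{proof}

Since Part 1 excludes the lifetimes $N-2$ and $N-1$, we can build long-lived examples by successive perturbations.

\begin{lemma}\label{lem:pert}
Consider quasi-periodic data depending polynomially on $\eps$, with fixed labels as in Theorem~\ref{thm:crit}. Suppose that $\tau\ge N-2$ for $\eps=0$, and that $y$ is generated by a curve of height $N$ for $\eps\ne0$. Then $\tau=N$ for all small $\eps\ne0$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:open} gives $\tau\ge N-2$ for small $\eps$. Now apply Theorem~\ref{thm:crit}.
\end{proof}

\subsection{Singularities}\label{sec:sing}

Fix $m$-periodic labels and a similarity $M(x)=Lx+c$. Let $\nu$ be the number of distinct eigenvalues of $L$, counted up to complex conjugation, so that $\nu=1$ if $E=\C$. Put
\[
\delta=\one{M\text{ fixes more than one point of }E},\qquad
e=\mathbf 1\Bigl\{\prod_{\ell=0}^{m-1}\frac{b_\ell}{a_\ell}\text{ is an eigenvalue of }L\Bigr\}.
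\]

\begin{theorem}\label{thm:main}
Consider quasi-periodic data with monodromy $M$, such that $a_k\ne b_\ell$ for all $k,\ell$. With $A,B,P$ as in \eqref{eq:ABP}, let
\[
R=(AL-B)^{-1}(P-Ac),\qquad N=2\deg R+\one{R(0)\ne\infty}.
\]
\begin{enumerate}
\item We have $\tau\le N$, and $z$ collapses if and only if $\tau=N$. In that case $\tilde z_N\equiv R(\infty)$.
\item We have $N\le N_{\max}:=2\nu m+1-2\delta-e$. Moreover $\tau=N_{\max}$ for all $(y_0,\dots,y_{m-1})$ in a non-empty Zariski open subset of $E^m$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part 1]
Equation \eqref{eq:rec} says that $(\lambda-a_\ell)R_{\ell+1}-(\lambda-b_\ell)R_\ell=(b_\ell-a_\ell)y_\ell$. Multiplying by the products in \eqref{eq:ABP} and summing gives $AR_m-BR_0=P$. As $A,B$ are coprime, $AL-B$ is invertible at every $a_k$ and every $b_k$. Hence $R$ is the only curve $R_0\not\equiv\infty$ with $R_m=M(R_0)$.

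For this solution $R_{\ell+m}=M(R_\ell)$ for all $\ell$. So each $R_\ell$ is given by the formula for $R$ with shifted data, and has no pole at any label. Evaluating \eqref{eq:rec} at $a_\ell$ and $b_\ell$ shows that $R$ generates $y$. Part 1 of Theorem~\ref{thm:crit} now gives $\tau\le N$, and collapse to $R(\infty)$ in case of equality. Conversely, if $z$ collapses, Part 2 of that theorem gives a curve of height $\tau$, which must be $R$.
\end{proof}

\begin{proof}[Proof of Part 2]
Since $E=\ker(L-1)\oplus\operatorname{im}(L-1)$, we may move the origin so that $Lc=c$. Then $\delta=1$ exactly when $1$ is an eigenvalue and $c=0$. Put $Q_\mu=\mu A-B$. For different $\mu$ these polynomials have no common root. The linear map $(y_0,\dots,y_{m-1})\mapsto P$ is injective, because $R$ generates $y$ and therefore determines it. So every $E$-valued polynomial of degree less than $m$ occurs as $P$.

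\emph{Upper bound.} Split $E$ into the $\nu$ orthogonal subspaces attached to the eigenvalues $\mu$ of $L$. For non-real $\mu$, identify the subspace with $\C^k$ so that $L$ acts by $\mu$. The corresponding component of $R$ is $F_\mu/Q_\mu$, where both polynomials have degree at most $m$, and at most $m-\delta$ if $\mu=1$. By Lemma~\ref{lem:deg}, $\deg R\le\nu m-\delta$. If $e=1$ and $R(0)\ne\infty$, then a factor $\lambda$ cancels in one component and the bound improves by one. In all cases $N\le N_{\max}$.

By Lemma~\ref{lem:open}, it remains to find one example with $\tau=N_{\max}$.

\emph{An example in $\C$.} Put $Q=Q_L$ and $d=m-\delta$. We allow every monodromy $x\mapsto Lx+tc$ with $t\in\C$. The sequences $y$ then form a vector space. It is mapped isomorphically onto the space of functions $R=F/Q$ with $\deg F<m$ if $c=0$, and $\deg F\le m$ if $c\ne0$. This space contains the $d$ partial fractions
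\[
(\lambda-\lambda_0)^{-j}\quad(1\le j\le\operatorname{ord}_{\lambda_0}Q),\qquad\lambda^j\quad(1\le j\le d-\deg Q).
\]
Start from $R=0$, for which $y\equiv0$ and $\tau=N=1$. Add these fractions one at a time, in order of increasing $j$, each with a sufficiently small non-zero coefficient. Each addition raises the degree by one and the height by one or two. So by Lemma~\ref{lem:pert} the equality $\tau=N$ persists. At the end $\deg R=d$, and $R(0)=\infty$ exactly when $e=1$. Hence $\tau=2d+1-e=N_{\max}$. If $c\ne0$, then $\deg R=m>\deg Q$ forces $t\ne0$, and $y/t$ has monodromy $M$.

\emph{An example in $\R^n$.} Let $\nu'\le2$ be the number of distinct real eigenvalues of $L$. Let $E'$ be spanned by one eigenvector for each of them, including $c$ if $c\ne0$. We first find data in $E'$ with
\begin{equation}\label{eq:real}
\tau=2\nu'm+1-2\delta-e.
\end{equation}
If $\nu'=0$, take $y\equiv0$. If $\nu'=1$, view $E'$ as $\R\subset\C$. If $\nu'=2$, view $E'$ as $\C$, with $M(x)=\kappa\bar x+c$, $\kappa>0$, and $M^2(x)=\kappa^2x+2c$. In these two cases the data in $E'$ are complex data of period $\nu'm$ and monodromy $M^{\nu'}$, with the same $\delta$ and $e$. The tuples $(y_0,\dots,y_{\nu'm-1})$ obtained in this way are Zariski dense in $\C^{\nu'm}$. So the complex case yields \eqref{eq:real}. By the upper bound applied in $E'$, these data have $\tau=N$.

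For each remaining pair of eigenvalues $\mu,\bar\mu$, choose an invariant plane, identified with $\C$, on which $L$ acts by $\mu$. In this plane add the $m$ partial fractions of $Q_\mu$ one at a time. The new poles are roots of $Q_\mu Q_{\bar\mu}$, so they differ from $0$ and from the poles of the other components. By Lemma~\ref{lem:deg} each addition raises the height by exactly two, and by Lemma~\ref{lem:pert} the equality $\tau=N$ persists. After $(\nu-\nu')m$ additions we have $\tau=N_{\max}$.
\end{proof}

\begin{remark}\label{rem:res}
Let $M=\mathrm{id}$. If $\sum(a_\ell-b_\ell)\ne0$, comparing coefficients of $\lambda^{m-1}$ gives
\[
R(\infty)=\frac{\sum_\ell(a_\ell-b_\ell)y_\ell}{\sum_\ell(a_\ell-b_\ell)}.
\]
Labels with all $a_k\ne b_\ell$ are dense. So by Lemma~\ref{lem:open}, for \emph{arbitrary} labels, $\tau\ge2m-1$ implies that $\tilde z_{2m-1}$ is constant, with this value when the denominator is non-zero. After an inversion, this is \cite[Theorem~5.7]{ADM2} in every dimension.
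\end{remark}

\section{Discrete isothermic surfaces and P-nets}\label{sec:iso}

Let $y$ be $m$-periodic, and let the labels $\alpha\ne\beta$ be constant. With $t=(\lambda-\alpha)/(\lambda-\beta)$ we have
\[
R=\frac{Y(t)}{1+t+\dots+t^{m-1}},\qquad Y(t)=\sum_{\ell=0}^{m-1}y_\ell t^\ell,
\]
and $R(\infty)$ is the centroid $\bar y=Y(1)/m$. Below, $\omega$ runs over the $m$-th roots of unity, and the scalar product is extended bilinearly to $\C^n$. Counting poles gives
\begin{equation}\label{eq:d}
2d:=2\deg R=\#\{\omega\ne1:Y(\omega)\ne0\}+\#\{\omega\ne1:Y(\omega)^2\ne0\}.
\end{equation}

\subsection{Discrete isothermic surfaces}

The following corollary proves the conjecture in \cite[Remark~6.13]{ADM2}, which concerns $\R^3$. There the initial singularity is at $0$, and an inversion turns the centroid into the harmonic mean.

\begin{corollary}\label{cor:iso}
Let $z$ be $m$-closed with all cross-ratios equal to $-1$, and set
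\[
N=1+\#\{\omega\ne1:Y(\omega)\ne0\}+\#\{\omega\ne\pm1:Y(\omega)^2\ne0\}.
\]
Then $\tau\le N$, and $z$ collapses if and only if $\tau=N$, in which case $\tilde z_N\equiv\bar y$. The maximum of $N$ is $2m-1$ for odd $m$ and $2m-2$ for even $m$. For even $m$ under the constraint $Y(-1)=0$, it is $2m-3$. In each case the maximum is the generic lifetime.
\end{corollary}
\begin{proof}
Here $\lambda=0$ corresponds to $t=-1$. So $R(0)=\infty$ exactly when $m$ is even and $Y(-1)^2\ne0$. Thus $N$ is the height of $R$, and Theorem~\ref{thm:main} applies. An example with $Y(-1)=0$ and $\tau=2m-3$ is obtained in $\C$ by leaving out the fraction $1/\lambda$ in the proof of that theorem. Real data are Zariski dense in the hyperplane $Y(-1)=0$, so there is also an example in $\R\subset\R^n$.
\end{proof}

For instance, let $m=4$ and $y_\ell=(\cos\frac{\ell\pi}2,\sin\frac{\ell\pi}2,(-1)^\ell)$. No $Y(\omega)$ with $\omega\ne1$ vanishes, but $Y(\pm i)^2=0$. So $N=4$, while the generic value is $6$.

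\subsection{P-nets}

A \emph{P-net} in $\hat E$ satisfies $p_{i,j+1}+p_{i,j-1}=p_{i+1,j}+p_{i-1,j}$ in any chart with $p_{i,j}=\infty$. We take $p_{i,0}=\infty$ and $p_{i,1}=y_i$. The lifetime $\tau_p$ and collapse are defined as before, using the rows $j=\text{const}$.

\begin{corollary}\label{cor:pnet}
With $d$ as in \eqref{eq:d}, an $m$-closed P-net has $\tau_p\le d+1\le m$. It collapses if and only if $\tau_p=d+1$, and then it collapses to $\bar y$. Generically $\tau_p=m$.
\end{corollary}
\begin{proof}
Let $z$ have first row $y$ and constant labels $\alpha\ne\beta=1$. In a chart with $z_v=\infty$, the four diagonal neighbors of $z_v$ are $(\alpha z_{v\pm e_1}-z_{v\pm e_2})/(\alpha-1)$, so they form a parallelogram. This also holds for $v$ in row $1$ if we put $\tilde z_{-1}=\tilde z_0$. Hence $p_{i,j}=z_{i+j,j-1-i}$ as long as $z$ is defined. The generic statement therefore follows from Theorem~\ref{thm:intro} with $\alpha=1/2$.

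By the parallelogram rule, $p_{i+1,j+1}=p_{i,j}$ implies $p_{i+2,j}=p_{i+1,j-1}$. Descending to row $0$, we see that $p_{i+1,j}\ne p_{i,j-1}$ for $1\le j\le\tau_p$. At $\alpha=0$, Formula \eqref{eq:poly} becomes $\hat r=\langle\hat p,\hat q\rangle\hat s$. By induction on $j<\tau_p$ it follows that $z_{i+j+1,j-1-i}\to p_{i,j}$ as $\alpha\to0$. So for small $\alpha$, consecutive points of row $2j$ are distinct, and $\tau=2\tau_p-1$. For such $\alpha$ the height of $R$ is $2d+1$, and Theorem~\ref{thm:intro} concludes the proof.
\end{proof}

This refines \cite[Theorems~4.4 and~4.5]{ADM2}, see also \cite{Glick,Yao}. It overlaps with classical results, since the P-net rule is Wynn's identity for the vector $\eps$-algorithm. In particular, the bound $\tau_p\le m$ and the value $\bar y$ can also be derived from McLeod's theorem \cite{McL}, and the scalar case from the theory of Padé tables.

\section{Polygon recutting}\label{sec:recut}

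Recutting reflects a vertex of a planar polygon in the perpendicular bisector of its two neighbors. Applied alternately to the even and the odd vertices, it produces a cross-ratio map whose labels are the squared side lengths \cite[Lemma~7.2]{ADM2}. In this section $E=\C$ and $\tilde z_0\equiv0$, so that $a_\ell=b_\ell=|y_\ell|^2\ne0$. Glick \cite[Theorem~7.3]{Glick} proved that $\tilde z_m$ is constant in the $m$-closed case. We compute its value.

Put $k=\lfloor m/2\rfloor$, $r=\lceil m/2\rceil$ and $\chi=\one{m\text{ is even}}$. For $I\subset\{0,\dots,m-1\}$ let $\Delta_I=\prod_{i,j\in I,\,i<j}(a_i-a_j)$, and set
\[
S_h=\sum_{|I|=h}\Delta_I\,\Delta_{I^c}\prod_{i\in I}(-1)^ia_i^\chi\prod_{i\notin I}y_i .
\]

\begin{theorem}\label{thm:recut}
Let $z$ be an $m$-closed cross-ratio map with $\tilde z_0\equiv0$ and $a_\ell=b_\ell$ for all $\ell$. If $\tau\ge m$, then $\tilde z_m$ is constant. Its value is $S_{r-1}/S_r$, unless both sums vanish. For generic recutting data, $\tau=m$ and $S_r\ne0$.
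\end{theorem}
\begin{proof}
First let $a_0,\dots,a_{m-1}$ be distinct. Then $\alpha_i=\beta_j$ only if $i+j\equiv-1\pmod m$, so Theorem~\ref{thm:crit} applies for $N\le m$. Equation \eqref{eq:rec} gives $R_\ell=R$. Thus $R$ generates $y$ if and only if $R(a_\ell)=y_\ell$ for all $\ell$, a condition that does not depend on the chart.

The curves with $N(R,0)=m$ form a non-empty Zariski open set of quotients $F/G$, where $F=\sum_{j=\chi}^kf_j\lambda^j$ and $G=\sum_{j=0}^kg_j\lambda^j$. This set has dimension $m$. The map $R\mapsto(R(a_\ell))_\ell$ is injective on it. Indeed, if two such curves have the same image, then $F_1G_2-F_2G_1$ has $m+\chi=2k+1$ zeros. So a dense set of sequences $y$ is generated by such curves. For these, $\tau\ge m$ implies $\tilde z_m\equiv f_k/g_k$.

Let $X_j=(a_\ell^j)_\ell$ and $Y_j=(y_\ell a_\ell^j)_\ell$ be column vectors. Laplace expansion gives
\begin{align*}
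\det(X_\chi,\dots,X_k,Y_0,\dots,Y_{k-1})&=(-1)^{\binom k2}S_r,\\
\det(X_\chi,\dots,X_{k-1},Y_0,\dots,Y_k)&=(-1)^{\binom{k+1}2}S_{r-1}.
\end{align*}
The interpolation conditions read $\sum f_jX_j=\sum g_jY_j$. They imply
\[
\det(X_\chi,\dots,X_{k-1},Y_0,\dots,Y_{k-1},\,f_kX_k-g_kY_k)=0,
\]
that is, $f_kS_r=g_kS_{r-1}$. This is an instance of Cauchy's interpolation formula. By Lemma~\ref{lem:open}, the constancy of $\tilde z_m$ and this relation extend by continuity to all $(a,y)$ with $\tau\ge m$.

To see that $\{\tau\ge m\}$ is not empty, fix distinct $a_\ell$ and work in a chart with $\tilde z_0\equiv\infty$. Start from $R=0$ and apply Lemma~\ref{lem:pert} repeatedly. First add a small multiple of $1/\lambda$ if $m$ is even. Then add $r-1$ small simple fractions with distinct poles outside $\{0,a_0,\dots,a_{m-1}\}$. This gives $\tau=m$. Finally, $S_r$ is a non-zero polynomial, and the recutting data $a_\ell=y_\ell\bar y_\ell$ are Zariski dense in $\C^{2m}$.
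\end{proof}

\begin{remark}
For odd $m$, replacing $I$ by its complement in $S_r$ produces a sign $(-1)^k$ and gives exactly the formula of \cite[Conjecture~7.8]{ADM2}. For even $m$ the formula printed there is incorrect: for $m=2$ and $y=(1,2)$ it gives $6/7$, whereas recutting gives $3$. It becomes correct if the prefactor $(-1)^{k+1}$ is deleted and $\prod_{i\in I}y_i$ is replaced by $\prod_{i\notin I}y_i$ in the denominator.
\end{remark}

\section{The pentagram map and the dSKP recurrence}\label{sec:pent}

The notation of this section is independent of the previous ones. Data are called \emph{generic} if their free parameters are algebraically independent over $\Q$. A polynomial identity over $\Q$ that holds for generic data holds identically. It therefore still holds after a cyclic shift of the parameters.

\subsection{Pencils of difference operators}

Fix a period $n$ and an integer $q$. A \emph{pencil} is a pair of operators on $n$-periodic sequences,
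\[
(AW)_i=a_iW_i+c_iW_{i+q},\qquad(BW)_i=b_iW_{i+1}+d_iW_{i+q+1},
\]
with non-zero $n$-periodic coefficients. A \emph{successor} is a pencil $(A',B')$ such that $A'B=B'A$ coefficient by coefficient:
\begin{equation}\label{eq:succ}
a'_ib_i=b'_ia_{i+1},\qquad c'_id_{i+q}=d'_ic_{i+q+1},\qquad a'_id_i-b'_ic_{i+1}=d'_ia_{i+q+1}-c'_ib_{i+q}.
\end{equation}
This is the refactorization relation of \cite{Izo}. The \emph{index} $\eps(A,B)$ is the least degree of a non-zero polynomial vector $W(s)$ with $AW=sBW$, or $\infty$ if there is none. It is the smallest of Kronecker's minimal column indices.

Put $D_i=b_ic_{i+1}-d_ia_{i+1}$. Let $X$ be a sequence of vectors with $X_i,X_{i+q}$ independent for all $i$, and suppose that $X'=AX=BX$. Then $X'_i=(BX)_i$ and $X'_{i+1}=(AX)_{i+1}$ are proportional if and only if $D_i=0$.

\begin{lemma}\label{lem:pencil}
Suppose that all $D_i\ne0$. Then $\eps(A,B)\ge1$. If $(A',B')$ is a successor, then $W\mapsto W'=BW$ is a bijection from the solutions of $AW=sBW$ to those of $A'W'=sB'W'$. This holds both for a fixed number $s$ and for polynomials in $s$. Moreover $\eps(A',B')=\eps(A,B)-1$.
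\end{lemma}
\begin{proof}
The two equations
\begin{equation}\label{eq:two}
(BW)_i=W'_i,\qquad(AW)_{i+1}=sW'_{i+1}
\end{equation}
involve only $W_{i+1},W_{i+q+1}$ and have determinant $D_i$. So $W'$ determines $W$, and $\deg W=\deg W'+1$ if $W\ne0$. Also $A'W'=B'AW=sB'W'$.

Conversely, given a solution $W'$, let $(W_{i+1},W^*_{i+q+1})$ solve the $i$-th system \eqref{eq:two}. Substitute the systems with indices $i$ and $i+q$ into row $i$ of $A'W'=sB'W'$. By \eqref{eq:succ} we get
\[
(a'_id_i-b'_ic_{i+1})(W^*_{i+q+1}-W_{i+q+1})=0.
\]
The first factor equals $-b'_iD_i/b_i\ne0$. Hence $W^*=W$, and $W$ is a preimage of $W'$.
\end{proof}

\begin{lemma}\label{lem:count}
If the images of $A$ and $B$ lie in a common hyperplane, then $\eps(A,B)\le n-1$. If in addition $n\ge5$ and $A\pm B$ have rank at most $n-3$, then $\eps(A,B)\le n-5$.
\end{lemma}
\begin{proof}
Polynomial vectors of degree at most $h$ form a space of dimension $n(h+1)$. The operator $A-sB$ maps it to a space of dimension $(n-1)(h+2)$, which is smaller for $h=n-1$. Under the additional assumption, the values at $s=\pm1$ satisfy four more independent conditions, and $h=n-5$ suffices.
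\end{proof}

\subsection{The pentagram map}

For a polygon $v$ in $\R\mathrm P^2$, let $\ell_i$ be the line $v_iv_{i+2}$. Up to a shift of indices, the pentagram map is $T(v)_i=\ell_i\cap\ell_{i+1}$. It can be applied if all lines $\ell_i$ are defined and $\ell_i\ne\ell_{i+1}$. Schwartz \cite{Sch} studied $2m$-gons whose even sides are concurrent and whose odd sides are concurrent. If only one family is concurrent, \cite[Theorem~9.6]{ADM2} bounds the number of steps by $2m-4$. The next theorem proves \cite[Conjecture~9.7]{ADM2} and shows that this bound is attained.

\begin{theorem}\label{thm:pent}
Let $m\ge3$, and let $v$ be a $2m$-closed polygon whose sides $v_{2j}v_{2j+1}$ pass through a common point. Suppose that $T$ can be applied $2m-4$ times. Then every other vertex of $T^{2m-5}(v)$ lies on a common line. All vertices of $T^{2m-4}(v)$ lie on this line, and $T^{2m-4}(v)_i=T^{2m-4}(v)_{i+1}$ for all $i$ of one parity. For generic $v$, the map $T$ can be applied exactly $2m-4$ times.
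\end{theorem}
\begin{proof}
Call a polygon \emph{regular} if any four consecutive vertices are in general position. The linear relations between four consecutive periodic lifts $V_i\in\R^3$ can then be written $AV=BV$, for a pencil with $n=2m$ and $q=2$. The sequence $AV$ lifts $T(v)$. Since $v_{i+2}\notin\ell_{i+1}$,
\[
D_i=0\iff T(v)_i=T(v)_{i+1}\iff\ell_i=\ell_{i+2}.
\]
Suppose that this happens for no $i$. The side $T(v)_iT(v)_{i+1}=\ell_{i+1}$ meets $\ell_{i+2}$ only in $T(v)_{i+1}$, and meets $\ell_{i+3}$ only in $v_{i+3}\notin\ell_{i+4}$. So it contains neither $T(v)_{i+2}$ nor $T(v)_{i+3}$. Together with the mirror statement, this shows that $T(v)$ is regular. Its pencil is a successor, because row $i$ of $A'B-B'A$ is a relation between the independent vectors $V_{i+1},V_{i+3},V_{i+5}$.

Now let the common point be $O=(0,0,1)$, and take as parameters $U_j\in\R^3$ and $f_j\ne0$, with
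\[
V_{2j}=U_j,\qquad V_{2j+1}=U_j+f_jO.
\]
We claim that generic $v$ is regular and has index $2m-5$. The even rows of the pencil are
\[
(AW)_{2j}=\frac{W_{2j}}{f_j}-\frac{W_{2j+2}}{f_{j+1}},\qquad
(BW)_{2j}=\frac{W_{2j+1}}{f_j}-\frac{W_{2j+3}}{f_{j+1}},
\]
and both sum to zero over $j$. The three coordinates of $V_i$ lie in $\ker(A-B)$, and those of $(-1)^iV_i$ lie in $\ker(A+B)$. So $\eps\le2m-5$ by Lemma~\ref{lem:count}.

Regularity and the inequality $\eps\ge2m-5$ are Zariski open conditions over $\Q$, so one example suffices. Put $\theta=2\pi/m$. Write $f_j=\sum_\omega f^\omega\omega^j$, summing over the $m$-th roots of unity. Choose $f$ real and nowhere zero, with $f^\omega=0$ exactly for $\omega=e^{\pm\mathrm i\theta}$. For real $\gamma\ne0,-2\cos\theta$ we can then find a periodic $g$ with
\[
f_{j-1}+\gamma f_j=2\cos\theta\,g_j-g_{j-1}-g_{j+1}.
\]
With $U_j=(\cos j\theta,\sin j\theta,g_j)$, the odd relations are
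\[
V_{2j-1}+\gamma V_{2j+1}=(\gamma+2\cos\theta)V_{2j}-V_{2j+2}.
\]
Any four consecutive lifts span $\R^3$ and all coefficients are non-zero, so the polygon is regular.

Let $W\ne0$ be a polynomial solution of $AW=sBW$, and put $u_j=W_{2j}$. The even rows give $sW_{2j+1}=u_j+\kappa f_j$ for a single polynomial $\kappa(s)$. The odd rows then become
\[
\bigl(s^2(\gamma+2\cos\theta-\omega)-(\gamma+\omega^{-1})\bigr)u^\omega=\kappa\,(\gamma+\omega^{-1})f^\omega .
\]
For $\omega\ne e^{\pm\mathrm i\theta}$, the ratios $\sigma_\omega=(\gamma+\omega^{-1})/(\gamma+2\cos\theta-\omega)$ are non-constant functions of $\gamma$ with different zeros. Choose $\gamma$ so that they are finite, non-zero and distinct. Then $\kappa\ne0$, since otherwise $W=0$. Also $\kappa$ is divisible by the $m-2$ coprime polynomials $s^2-\sigma_\omega$. Hence $\deg W\ge\deg\kappa-1\ge2m-5$, which proves the claim.

For generic $v$, let $k$ be minimal such that the pencil of $T^k(v)$ has some $D_i=0$. By Lemma~\ref{lem:pencil}, $k\le2m-5$ and this pencil has index $2m-5-k$. Shifting the parameters shows that $\ell_i=\ell_{i+2}$ for all $i$ of one parity. So every other vertex of $T^k(v)$ lies on one line $\{\phi=0\}$. The vertices of $T^{k+1}(v)$ lie on this line and coincide in pairs. Applying the linear form $\phi$ to the lifts of $T^k(v)$ gives a non-zero vector $W$ with $AW=BW=0$. So the index is $0$, and $k=2m-5$.

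Finally, any $v$ as in the statement is a limit of generic polygons, and $T$ is continuous wherever it can be applied. The conclusions are closed conditions, so they pass to the limit.
\end{proof}

\subsection{Paired initial data for the dSKP recurrence}

The dSKP recurrence concerns values $x(i,j,k)\in\hat\C$ with $i+j+k$ even. We use the following form of it \cite[Remark~2.3]{ADM1}. Suppose that adjacent points in the cycle $x(i+1,j,k)$, $x(i,j+1,k)$, $x(i-1,j,k)$, $x(i,j-1,k)$ are distinct. Then a unique projective involution exchanges opposite points of the cycle, and $x(i,j,k+1)$ is the image of $x(i,j,k-1)$ under it. The initial data are the values at heights $0$ and $1$. The recurrence \emph{reaches height $m$} if this distinctness condition holds at the heights $1,\dots,m-1$. The next theorem proves \cite[Conjecture~9.8]{ADM2}.

\begin{theorem}\label{thm:pair}
Let $m,p$ be positive even integers. Let the initial data be periodic with respect to $(m,m)$ and $(p-1,p+1)$, with $x(i,j,0)=x(i+1,j+1,0)$ whenever $4\mid i+j$. If the recurrence reaches height $m$, then
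\[
x(i,j,m)=x(i+1,j+1,m)
\]
for all $(i,j)$ with $i+j$ in one of the two even classes modulo $4$. If $m\nmid p$, generic data of this kind reach height $m$.
\end{theorem}
\begin{proof}
If $m\mid p$, the distinctness condition already fails at height $1$. So let $m\nmid p$, which forces $m\ge4$. By continuity it suffices to treat generic data.

Put $n=m$ and $q=-p$. By periodicity, $x_h(\ell+qt):=x(\ell-t,\ell+t+h,h)$ defines an $m$-periodic sequence $x_h$. We have $x_0(i)=x_0(i+1)$ for even $i$. The involution exchanging $x_h(i)$ with $x_h(i+q+1)$, and $x_h(i+1)$ with $x_h(i+q)$, maps $x_{h-1}(i+q+1)$ to $x_{h+1}(i)$. Let $k\ge1$, possibly infinite, be the first height at which
\[
x_k(i)=x_k(i+1)\qquad\text{or}\qquad x_k(i)=x_k(i+q)
\]
for some $i$. By genericity the same equality then holds for all $i$ of that parity. We must show that $k=m$ and that the first equality occurs.

\emph{The pencils.} For $0\le h<k$, the point $x_{h+1}(i)$ differs from its four neighbors at height $h$. This is clear for $h=0$, and follows inductively because the involution permutes these neighbors. So for periodic lifts $X_h(i)\in\C^2$ there is a unique pencil with $X_{h+1}=A_hX_h=B_hX_h$. We use the lifts $(x,1)$ at heights $0$ and $1$.

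Let $1\le h<k$. We check that $(A',B')=(A_h,B_h)$ is a successor of $(A,B)=(A_{h-1},B_{h-1})$. Let $\Phi$ be the projection onto $X_h(i)$ along $X_h(i+q)$, minus the projection onto $X_h(i+1)$ along $X_h(i+q+1)$. This map is traceless. It sends $X_h(i)$ and $X_h(i+q)$ to non-zero multiples of $X_h(i+q+1)$ and $X_h(i+1)$, respectively. So it induces the involution, and
\[
\Phi X_{h+1}(i)=a'_iX_h(i)-b'_iX_h(i+1)=d'_iX_h(i+q+1)-c'_iX_h(i+q)
\]
is a multiple of $X_{h-1}(i+q+1)$. Expanding $X_h(i),X_h(i+q)$ by means of $B$, and the other two vectors by means of $A$, gives \eqref{eq:succ}.

\emph{Twisting.} Multiply all coefficients $c_i,d_i$ of all these pencils by a number $\eta\ne0$. This preserves \eqref{eq:succ} and the vanishing or non-vanishing of each $D_i$. Let $\eps_h(\eta)$ be the index of the $h$-th twisted pencil. Lemma~\ref{lem:pencil} gives
\begin{equation}\label{eq:drop}
\eps_h(\eta)=\eps_0(\eta)-h\qquad(0\le h<k).
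\end{equation}
The operator $A_h$ is block diagonal, with one block for each coset $C$ of $\langle q\rangle$ in $\Z/m\Z$. Each coset is even or odd. A twisted block is singular if and only if $\prod_{i\in C}(-\eta c_i/a_i)=1$, and its kernel is then one-dimensional. For $h=0$,
\[
\frac{c_i}{a_i}=\frac{x_0(i)-x_1(i)}{x_1(i)-x_0(i+q)},\qquad
\frac{d_i}{b_i}=\frac{x_0(i+1)-x_1(i)}{x_1(i)-x_0(i+q+1)}.
\]
So the ratios $c_i/a_i$ are algebraically independent over $\Q(x_0)$. Hence the untwisted $A_0$ is invertible, and for each $\eta$ at most one block is singular.

\emph{The minimum of $\eps_0(\eta)$ is $m-1$.} For even $i$ we have $a_i=b_i$ and $c_i=d_i$. Choose $\eta$ so that an even block of $A_0$ is singular. Then the images of $A_0$ and $B_0$ lie in a common hyperplane, so $\eps_0(\eta)\le m-1$.

Conversely, let $W\ne0$ be a polynomial solution for some $\eta$, and let $u$ be its restriction to even indices. The even rows say that $sW_{i+1}=u_i+\kappa f_i$ for even $i$. Here $\kappa(s)$ is a polynomial, and $f$ spans the kernel of the even part of the twisted $A_0$. The odd rows become $J_0(u+\kappa f)=s^2J_1u$, where
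\[
(J_0u)_i=a_{i+1}u_i+\eta c_{i+1}u_{i+q},\qquad(J_1u)_i=b_{i+1}u_{i+2}+\eta d_{i+1}u_{i+q+2}.
\]
For odd cosets $C,C'$, the products $\prod_Cc_i/a_i$ and $\prod_{C'}d_i/b_i$ have different zeros as functions of $x_1$. So $J_0$ and $J_1$ are not both singular. It follows that $\kappa f\ne0$, since otherwise $W=0$.

Thus $f$ is supported on an even coset $C$, and we normalize $f_{i_0}=1$ for one $i_0\in C$. The number $\eta$ and the other entries of $f$ on $C$ determine the $|C|$ ratios $c_i/a_i=-f_i/(\eta f_{i+q})$. So these $|C|$ numbers are algebraically independent over the field generated by the coefficients of the odd rows. When they are all set to $0$, both $J_0$ and $J_1$ are invertible, and $J=J_0^{-1}J_1$ is a weighted cyclic shift with cyclic vector $f$. Hence $J$ is defined and invertible, with cyclic vector $f$, for the actual values too.

From $(1-s^2J)u=-\kappa f$ it now follows that the matrix $\kappa(1-s^2J)^{-1}$ is polynomial. Since $J$ has a cyclic vector, $\kappa$ is divisible by $\det(1-s^2J)$, which has degree $m$. Therefore $\deg W\ge m-1$.

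\emph{Conclusion.} By \eqref{eq:drop} we have $k\le m$. Suppose that $x_k(i)=x_k(i+q)$ for some $i$. Then $x_k$ is constant on a coset $C$. Let $\phi\ne0$ be a linear form vanishing on this value. The restriction of $\phi(X_{k-1})$ to $C$ is a non-zero vector in the kernel of the untwisted $A_{k-1}$. Lemma~\ref{lem:pencil} with $s=0$ then shows that $A_0$ is singular, a contradiction.

So $x_k(i)=x_k(i+1)$ for all $i$ of one parity. For these $i$, row $i$ of $B_{k-1}$ is proportional to row $i+1$ of $A_{k-1}$. Choose $\eta$ so that a block of $A_{k-1}$ of the other parity is singular. Its kernel vector is also annihilated by the twisted $B_{k-1}$, so $\eps_{k-1}(\eta)=0$. By \eqref{eq:drop}, $k-1=\eps_0(\eta)\ge m-1$. Hence $k=m$.
\end{proof}

\end{document}
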